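\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Aloc}{A_{\mathrm{loc}}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quasi-infinite divisibility of distributions with a leading singularity}
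\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Kutlu proved that a distribution on $\R$ with a non-zero discrete part and no continuous singular part is quasi-infinitely divisible exactly when its characteristic function is bounded away from zero. We extend this theorem to distributions without discrete part, the role of the atom being taken by a leading singularity of the density. A new obstruction then appears, which involves the Hilbert transform. We obtain necessary and sufficient conditions for all non-smooth densities given piecewise by exp-log formulas, for all semialgebraic densities, and for all monotone densities on a half-line. For instance, the beta distribution with parameters $a,b$ is quasi-infinitely divisible if and only if $a\neq b$.
\end{abstract}

\section{Introduction}

By the L\'evy--Khintchine formula (see \cite{Sato}), the infinitely divisible distributions on $\R$ are those whose characteristic function $\wh\mu(z)=\int e^{\ii zx}\mu(\di x)$ equals $e^{\psi(z)}$, where
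\begin{equation}\label{LK}
\psi(z)=\ii\gamma z-\frac{az^2}{2}+\int_{\R\setminus\{0\}}\bigl(e^{\ii zx}-1-\ii zx\mathbf 1_{(-1,1)}(x)\bigr)\,\nu(\di x)
\end{equation}
with $\gamma\in\R$, $a\ge0$ and a L\'evy measure $\nu$. A distribution is called \emph{quasi-infinitely divisible} if its characteristic function is a quotient of two such functions. Equivalently, \eqref{LK} holds with real $a,\gamma$ and a signed $\nu$ such that $\int(1\wedge x^2)|\nu|(\di x)<\infty$. The Gaussian variance $a$ and the \emph{quasi-L\'evy measure} $\nu$ are uniquely determined by $\mu$. We refer to Lindner, Pan and Sato \cite{LPS} for the basic theory.

The known criteria for concrete classes concern distributions with atoms. Lattice distributions were treated in \cite{LPS}, their mixtures with absolutely continuous distributions by Berger \cite{Berger}, and general discrete distributions by Alexeev and Khartov \cite{AK,Kh22}. Berger and Kutlu \cite[Thms.~2.1, 2.2]{BK} unified these results. They showed that
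\begin{equation}\label{mix}
\mu=p\mu_{\mathrm d}+(1-p)\mu_{\mathrm{ac}},\qquad 0<p\le1,
\end{equation}
with $\mu_{\mathrm d}$ discrete and $\mu_{\mathrm{ac}}$ absolutely continuous, is quasi-infinitely divisible if and only if $\inf|\wh\mu|>0$. Khartov later allowed a continuous singular part dominated by the discrete one \cite{Kh25a}, and proved that $\inf|\wh\mu|>0$ is necessary whenever there is an atom \cite{Kh25b}. Berger and Lindner \cite{BL} used Taylor's description of invertible measures \cite{Taylor}, and extended it to $\R^n$, to show that invertibility under convolution is sufficient. None of these criteria applies when $p=0$. For that case there are individual examples, such as certain normal mixtures \cite{LPS,Berger}, and the general analytic criteria of \cite{Kh23}. It is pointed out in \cite{Kh25a} that no analogue of the theorem of Berger and Kutlu was known for absolutely continuous distributions.

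In this paper we give such an analogue, which contains the original theorem. We divide $\wh\mu$ by a function $w$ that describes the strongest singularity of $\mu$; an atom corresponds to $w=1$. One might expect $\inf|\wh\mu/w|>0$ to be the criterion, but this is false even for very simple densities. The reason is that $\wh\mu/w$ may be given by different Fourier transforms near $+\infty$ and near $-\infty$. Its inverse transform then contains a Hilbert transform and need not be a measure. Our main result, Theorem~\ref{main}, shows that quasi-infinite divisibility forces it to be a measure, and an invertible one.

This leads to complete criteria for three classes of distributions. For non-smooth densities with finitely many singularities of Hardy field type, the two conditions of Berger and Kutlu have to be supplemented by a Dini condition on the relative phases of the singularities (Theorem~\ref{tame}). Semialgebraic densities are covered whether they are smooth or not (Corollary~\ref{semi}). For monotone densities no regularity at all is assumed (Theorem~\ref{mono}). We do not obtain a criterion for every distribution; in particular, a general $C^\infty$ density is not covered.

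Section~2 contains the results and examples. Theorem~\ref{main} is proved in Section~3, and Theorem~\ref{tame} and Corollary~\ref{semi} in Section~4.

\section{Results}

Let $M$ be the convolution algebra of finite complex measures on $\R$ with the total variation norm. We regard $L^1=L^1(\R;\C)$ as a closed ideal of $M$, and call $\sigma\in M$ \emph{invertible modulo $L^1$} if $\sigma*\sigma'-\delta_0\in L^1$ for some $\sigma'\in M$. The discrete part of $\sigma$ is $\sigma_{\mathrm d}$. We put $A=\{\wh g:g\in L^1\}$, and denote by $\Aloc$ the set of functions that agree with an element of $A$ on each compact interval. A function $F$ is \emph{Hermitian} if $F(-z)=\overline{F(z)}$. The phrase ``for large $z$'' refers to positive $z$ only.

Let $\cE$ be the vector space of functions $c+\psi$, where $c\in\C$ and $\psi$ is given by \eqref{LK} with complex $a,\gamma,\nu$ and $\int(1\wedge x^2)|\nu|(\di x)<\infty$. We say that $F$ has a \emph{L\'evy--Khintchine representation} if $F=e^\psi$ with $\psi\in\cE$. For a characteristic function this is equivalent to quasi-infinite divisibility \cite[Thm.~3.2]{Berger}. Indeed, $\psi-\psi(0)$ is then Hermitian, and averaging it with its conjugate reflection makes $a,\gamma,\nu$ real.

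Fix a smooth odd real function $s$ with $s(z)=1$ for $z\ge1$, and let
\[
h^1:=\{\beta\in M:\ s\wh\beta\text{ is the Fourier transform of an element of }M\}.
\]
This ideal of $M$ is the local Hardy space of Goldberg \cite{Goldberg}; we use only its definition. A \emph{GRS weight} is a locally bounded measurable $\omega:\R\to[1,\infty)$ with $\omega(x+y)\le\omega(x)\omega(y)$ and $\log\omega(x)=o(|x|)$ as $|x|\to\infty$.

\begin{theorem}\label{main}
Let $F\in\Aloc$ be Hermitian, and assume the following.
\begin{enumerate}
\item[\textup{(A1)}] There is $\sigma\in M$ with $F(z)=\wh\sigma(z)$ for large $z$. In particular, $F$ is bounded, so that $F=\wh T$ for a tempered generalized function $T$.
\item[\textup{(A2)}] $\sigma$ has an atom at a point $y_0$ near which $T$ is a measure.
\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $F$ has a L\'evy--Khintchine representation.
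\item[\textup{(ii)}] $T$ is a finite measure and is invertible in $M$.
\item[\textup{(iii)}] $F$ has no zeros, $\sigma$ is invertible modulo $L^1$, and $\im\sigma\in h^1$.
\item[\textup{(iv)}] There are $\gamma\in\R$, $\lambda\in M$ and $m\in\Z$ such that
\[
F(z)=\exp\Bigl(\ii\gamma z+\wh\lambda(z)+m\int_\R(e^{\ii zx}-1)\frac{e^{-|x|}}{x}\,\di x\Bigr),\qquad z\in\R.
\]
\end{enumerate}
If they hold and $\omega$ is a GRS weight, then $\int\omega\,\di|\lambda|<\infty$ if and only if $\int\omega\,\di|T|<\infty$. If $\sigma$ has no continuous singular part, then $\sigma$ is invertible modulo $L^1$ if and only if $\inf|\wh{\sigma_{\mathrm d}}|>0$, and the first two conditions in \textup{(iii)} together are equivalent to $\inf|F|>0$.
\end{theorem}

Away from $y_0$, the generalized function $T$ is not assumed to be a measure; this is part of the conclusion. Some local condition like (A2) is needed, as $F=e^{\ii s}$ shows. We do not know whether boundedness of $F$ can replace (A1) when $T$ is, on some interval, a measure with an atom.

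By a \emph{reference function} we mean $w=e^\psi$ with a Hermitian $\psi\in\cE$. Quotients of infinitely divisible characteristic functions are examples. By Lemma~\ref{expo} below, so is $e^\ell$ for every Hermitian $\ell\in C^1(\R)$ with $\ell'\in L^2$.

\begin{theorem}\label{qid}
Let $\mu$ be a distribution and $w$ a reference function such that $F=\wh\mu/w$ satisfies \textup{(A1)} and \textup{(A2)}. Then the following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\mu$ is quasi-infinitely divisible.
\item[\textup{(ii)}] $\wh\mu/w$ is the Fourier transform of an invertible measure.
\item[\textup{(iii)}] $\wh\mu$ has no zeros, $\sigma$ is invertible modulo $L^1$, and $\im\sigma\in h^1$.
\end{enumerate}
If $\sigma$ has no continuous singular part, they are also equivalent to
\begin{enumerate}
\item[\textup{(iv)}] $\inf|\wh\mu/w|>0$ and $\im\sigma\in h^1$.
\end{enumerate}
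If \textup{(i)} holds, $\mu$ has the same Gaussian variance as $w$, and its quasi-L\'evy measure is $\nu_w+\lambda+me^{-|x|}x^{-1}\di x$ on $\R\setminus\{0\}$. Here $\nu_w$ belongs to $w$, and $\lambda,m$ are as in Theorem~\ref{main}.
\end{theorem}

\begin{proof}
We have $F\in\Aloc$ by Lemma~\ref{expo} and (F3) below. Since $\cE$ is a vector space, $F$ has a L\'evy--Khintchine representation if and only if $\wh\mu$ has one. Now apply Theorem~\ref{main}.
\end{proof}

For $\mu$ as in \eqref{mix}, take $w=1$ and $\sigma=T=\mu$. Then $\im\sigma=0$, and we recover the criterion of Berger and Kutlu.

We turn to densities. A \emph{Hardy field} is here a field of germs at $0+$ of real differentiable functions that is closed under differentiation. We call a distribution $\mu$ \emph{tame} if there is a finite set $S$ such that
\begin{itemize}
\item on $\R\setminus S$, $\mu$ has a $C^\infty$ density $f$, all of whose derivatives are integrable outside every neighbourhood of $S$;
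\item the germs at $0+$ of $x\mapsto f(y\pm x)$, $y\in S$, lie in one Hardy field.
\end{itemize}
This covers semialgebraic densities. It also covers every density given on finitely many intervals by formulas built from $x$, real constants, arithmetic operations, $\exp$ and $\log$; see \cite{Rosenlicht}. Choose an even real $\chi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that the sets $y+\operatorname{supp}\chi$, $y\in S$, are disjoint. The singularity at $y$ is described by
\[
w_y(z):=\int_\R\chi(x-y)e^{\ii z(x-y)}\mu(\di x).
\]

\begin{theorem}\label{tame}
Let $\mu$ be tame, and suppose that $\mu$ does not have a $C^\infty$ density on all of $\R$. Then there is $y_0\in S$ such that $w_{y_0}(z)\ne0$ for large $z$ and the limits $c_y=\lim_{z\to\infty}w_y(z)/w_{y_0}(z)$, $y\in S$, exist in $\C$. For any such $y_0$, the distribution $\mu$ is quasi-infinitely divisible if and only if the following three conditions hold.
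\begin{enumerate}
\item[\textup{(a)}] $\wh\mu(z)\neq0$ for all $z\in\R$.
\item[\textup{(b)}] $\inf_{z\in\R}\bigl|\sum_{y\in S}c_ye^{\ii yz}\bigr|>0$.
\item[\textup{(c)}] $\displaystyle\int^\infty\Bigl|\im\frac{w_y(z)}{w_{y_0}(z)}\Bigr|\frac{\di z}{z}<\infty$ for every $y\in S$.
\end{enumerate}
In this case the Gaussian variance is $0$ and $\int_{|x|<1}|x|\,|\nu|(\di x)<\infty$.
\end{theorem}

Conditions (a) and (b) correspond to those in \cite[Thm.~2.2(iii)]{BK}, while (c) is new. It forces all $c_y$ to be real. If $S$ is a single point, only (a) remains.

\begin{corollary}\label{semi}
Let $\mu$ have a semialgebraic density. Then there are $b\ge0$, $\kappa\in\R$, $\eps>0$ and a non-zero finite sum $P(z)=\sum_yp_ye^{\ii yz}$ with real frequencies $y$ such that
\[
\wh\mu(z)=e^{-bz}z^{-\kappa}\bigl(P(z)+O(z^{-\eps})\bigr)\qquad\text{as }z\to\infty.
\]
The distribution $\mu$ is quasi-infinitely divisible if and only if $\wh\mu$ has no zeros, $\inf|P|>0$, and the coefficients $p_y$ lie on one line through $0$ in $\C$.
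\end{corollary}

\begin{example}
Let $\mu$ have density proportional to $x^{a-1}(1-x)^{b-1}e^{-\theta x}$ on $(0,1)$, where $a,b>0$ and $\theta\in\R$. With $S=\{0,1\}$, the expansion of Fourier integrals in \cite[\S2.8]{Erdelyi} gives
\[
\frac{w_1(z)}{w_0(z)}=e^{-\theta}\,\frac{\Gamma(b)}{\Gamma(a)}\,e^{-\ii\pi(a+b)/2}z^{a-b}\bigl(1+O(1/z)\bigr).
\]

(1) \emph{The beta distribution ($\theta=0$) is quasi-infinitely divisible if and only if $a\ne b$.} If $a=b$, then (b) fails. If $a\neq b$, then (b) and (c) hold, and (a) follows from a classical Wronskian argument. By Kummer's equation, $v(z)=e^{-\ii z/2}\wh\mu(z)$ satisfies $zv''+(a+b)v'+\frac z4v=\frac{\ii}{2}(a-b)v$. Hence
\[
z^{a+b}\im\bigl(v'(z)\overline{v(z)}\bigr)=\frac{a-b}{2}\int_0^zt^{a+b-1}|v(t)|^2\,\di t\neq0,\qquad z>0.
\]

(2) \emph{If $a=b$ and $\theta\neq0$, then $\mu$ is quasi-infinitely divisible if and only if $a\in\N$.} Here $\wh\mu(z)$ is a non-vanishing multiple of the Bessel function $J_{a-1/2}((z+\ii\theta)/2)$. Since $J_{a-1/2}$ has only real zeros \cite[\S15.25]{Watson}, (a) holds. Moreover, $w_1/w_0=e^{-\theta-\ii\pi a}+O(1/z)$. So (b) holds, and (c) holds exactly for integer $a$. Note that $|\wh\mu(z)|\asymp(1+|z|)^{-a}$ on $\R$ for every $a>0$.
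\end{example}

For monotone densities we use the fact that Theorem~\ref{qid} allows $\sigma$ to have a continuous singular part. Let $f$ be a non-increasing, right-continuous probability density on $(0,\infty)$, and define $\Pi$ by $\Pi((x,\infty))=f(x)$. Since $\int x\,\Pi(\di x)=1$, there is a driftless subordinator $(X_t)$ with L\'evy measure $\Pi$, and $\mathbb EX_t=t$. Put $U=\int_0^\infty e^{-t}\,\mathbb P(X_t\in\cdot)\,\di t$.

\begin{theorem}\label{mono}
The distribution $\mu$ with density $f$ is quasi-infinitely divisible if and only if $U$ is not singular with respect to Lebesgue measure. This is the case whenever $f'\ne0$ on a set of positive measure. For bounded $f$, it is the case if and only if some convolution power of $\Pi$ is not singular.
\end{theorem}

\begin{proof}
Let $\Psi(z)=\int(1-e^{\ii zx})\Pi(\di x)$. Then $\wh\mu(z)=\Psi(z)/(-\ii z)$ for $z\neq0$, and $\wh U=1/(1+\Psi)$. The distribution $U$ has mean $1$, and it is infinitely divisible by subordination \cite[Thm.~30.1]{Sato}. Thus $w(z)=(1+\Psi(z))/(1-\ii z)$ is a reference function, and
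\[
\frac{\wh\mu(z)}{w(z)}=1-\wh U(z)+\frac{1-\wh U(z)}{-\ii z}=\wh\sigma(z),\qquad\sigma:=\delta_0-U+U((x,\infty))\mathbf 1_{\{x>0\}}\,\di x.
\]
The measure $\sigma$ is real and has an atom at $0$. By Theorem~\ref{qid}, $\mu$ is quasi-infinitely divisible if and only if $\wh\mu$ has no zeros and $\delta_0-U$ is invertible modulo $L^1$.

If $U$ is not singular, its norm in $M/L^1$ is less than $1$, and $|\wh U(z)|<1$ for $z\ne0$. So both conditions hold. Suppose that $U$ is singular. The measures $U^{*n}=\int_0^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\mathbb P(X_t\in\cdot)\,\di t$, $n\geq1$, have the same null sets as $U$, so they are singular. For $0<r<1$, the inverse $\sum_{n\geq 0} r^nU^{*n}$ of $\delta_0-rU$ therefore has norm $1/(1-r)$ in $M/L^1$. This is unbounded as $r\uparrow1$, so $\delta_0-U$ is not invertible modulo $L^1$.

If $f'\neq0$ on a set of positive measure, then $\Pi$ has an absolutely continuous part. Splitting off a corresponding compound Poisson process shows that no $X_t$, $t>0$, has a singular law, and hence $U$ is not singular. If $f$ is bounded, then $\Pi$ is finite and $U$ has the same null sets as $\sum_{n\ge0}\Pi^{*n}/n!$.
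\end{proof}

\begin{example}
The half-normal distribution and all its truncations to intervals are quasi-infinitely divisible by Theorem~\ref{mono}. On the other hand, let $\tau$ be the Cantor distribution and $f(x)=2\tau((x,\infty))$. From $|\wh\tau(z)|=\prod_{k\ge1}|\cos(z/3^k)|$ we get $|\wh\tau(z)|\le\cos(\pi/6)$ for $|z|\ge\pi/2$, and so $|\wh\mu(z)|\asymp(1+|z|)^{-1}$ on $\R$. All convolution powers of $\tau$ are singular (see e.g.\ \cite[Ex.~2]{Kh25a}). Hence $\mu$ is not quasi-infinitely divisible.
\end{example}

For quasi-infinitely divisible $\mu$ as in \eqref{mix} and a GRS weight $\omega$, Berger and Kutlu showed that the $\omega$-moments of $\mu$ and of $|\nu|$ on $\{|x|>1\}$ are finite simultaneously. Theorem~\ref{main} gives this statement with $T$ in place of $\mu$. When $p=0$, this change cannot be avoided.

\begin{example}
Let $\phi(x)=\int_0^xe^t(1+t)^{-2}\di t$, and let $\mu$ have density $ce^{-x}(1+\frac12\sin\phi(x))$ on $(0,\infty)$. For $w(z)=1/(1-\ii z)$ we obtain
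\[
T=c\Bigl(\delta_0+\frac{\cos\phi(x)}{2(1+x)^2}\mathbf 1_{\{x>0\}}\di x\Bigr).
\]
This measure is invertible by the Neumann series, and $\int|x|\,|T|(\di x)=\infty$. So $\mu$ is quasi-infinitely divisible and has an exponential moment, but $\int_{|x|>1}|x|\,|\nu|(\di x)=\infty$.
\end{example}

\section{Proof of Theorem \ref{main}}

We use four known results. For the first three, see \cite{Rudin}.
\begin{enumerate}
\item[(F1)] (F.\ and M.\ Riesz) If $\sigma\in M$ and $\wh\sigma$ vanishes on a half-line, then $\sigma\in L^1$.
\item[(F2)] Every character of $M$ either vanishes on $L^1$ or is of the form $\sigma\mapsto\wh\sigma(z)$. Hence $\sigma$ is invertible if and only if it is invertible modulo $L^1$ and $\wh\sigma$ has no zeros.
\item[(F3)] (Wiener--L\'evy) $\Aloc$ is an algebra containing the $C^1$ functions and all $\wh\sigma$, $\sigma\in M$. It is closed under $\exp$, and under reciprocals and continuous logarithms of functions without zeros. Its compactly supported elements lie in $A$. Also, $g\in A$ whenever $g\in C^1$ and $g,g'\in L^2$.
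\item[(F4)] (Taylor \cite[Cor.~4.3]{Taylor}; see also \cite[Thm.~1.1]{BL}) Let $\rho=2e^{-x}\mathbf 1_{\{x>0\}}\di x-\delta_0$. A measure in $M$ is invertible if and only if it equals $\delta_\gamma*\rho^{*m}*\exp(\lambda)$ with $\gamma\in\R$, $m\in\Z$ and $\lambda\in M$.
\end{enumerate}
Note that $\wh\rho(z)=\frac{1+\ii z}{1-\ii z}=\exp\bigl(\int(e^{\ii zx}-1)e^{-|x|}x^{-1}\di x\bigr)$.

\begin{lemma}\label{expo}
\textup{(a)} We have $\{\wh\lambda:\lambda\in M\}\subset\cE\subset\Aloc$. The inverse Fourier transform of $\psi\in\cE$ coincides with its measure $\nu$ on $\R\setminus\{0\}$.

\textup{(b)} If $\ell\in C^1(\R)$ and $\ell'\in L^2$, then $\ell\in\cE$, with $a=0$ and $\int_{|x|<1}|x|\,|\nu|(\di x)<\infty$. In particular, $s\in\cE$.
\end{lemma}

\begin{proof}
(a) The first inclusion is clear. Splitting $\nu$ at $|x|=1$ writes $\psi$ as an entire function plus the transform of a finite measure, which gives the second. The inverse transform of the integrand in \eqref{LK} is $\delta_x$ plus a generalized function supported at $0$. The last claim thus follows from Fubini's theorem.

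(b) Write $\ell'=\wh g$ with $g\in L^2$. By Plancherel's theorem,
\[
\ell(z)-\ell(0)=\int(e^{\ii zx}-1)\frac{g(x)}{\ii x}\,\di x,
\]
and $\int(1\wedge|x|)|g(x)/x|\,\di x<\infty$ by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma uses second differences of the exponent, an idea due to Khartov \cite{Kh22} that is also used in \cite{BK,Kh25b}. We evaluate them at characters of $M$ rather than at real points.

\begin{lemma}\label{modL1}
Let $\sigma\in M$ have an atom, and suppose that $\wh\sigma(z)=e^{\psi(z)}$ for large $z$, where $\psi\in\cE$. Then $\sigma$ is invertible modulo $L^1$.
\end{lemma}

\begin{proof}
For $\tau\in\R$ put $\sigma_\tau(\di x)=e^{\ii\tau x}\sigma(\di x)$. By \eqref{LK},
\[
\psi(z+2\tau)-2\psi(z+\tau)+\psi(z)=-a\tau^2+\int e^{\ii zx}(e^{\ii\tau x}-1)^2\nu(\di x)=\wh{\xi_\tau}(z)
\]
for some $\xi_\tau\in M$. Therefore the transform of $\sigma_\tau*\sigma_\tau-\sigma*\sigma_{2\tau}*\exp(-\xi_\tau)$ vanishes for large $z$, and this measure lies in $L^1$ by (F1). Let $\varphi$ be a character of $M$ that vanishes on $L^1$, and suppose that $\varphi(\sigma)=0$. Then $\varphi(\sigma_\tau)=0$ for all $\tau$. If $y$ is an atom of $\sigma$, then
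\[
\frac1{2N}\int_{-N}^Ne^{-\ii\tau y}\sigma_\tau\,\di\tau=\frac{\sin N(x-y)}{N(x-y)}\,\sigma(\di x)\longrightarrow\sigma(\{y\})\delta_y
\]
in norm as $N\to\infty$. Hence $\varphi(\delta_y)=0$, which is impossible because $\delta_y$ is invertible.
\end{proof}

Let $K$ be the generalized function with $\wh K=\ii s$. Thus $\beta\in h^1$ means that $\beta\in M$ and $K*\beta\in M$. Since $s'\in C_c^\infty$, the product $xK(x)$ is a Schwartz function. In particular, $K$ is integrable outside every neighbourhood of $0$. For $\chi\in C_c^\infty$ and $\beta\in M$, the commutator $\chi\cdot(K*\beta)-K*(\chi\beta)$ is the function $x\mapsto\int(\chi(x)-\chi(x'))K(x-x')\beta(\di x')$. Consequently,
\begin{equation}\label{comm}
\|\chi\cdot(K*\beta)-K*(\chi\beta)\|\le\|xK\|_{L^1}\|\chi'\|_\infty\|\beta\|.
\end{equation}
We say that $V\in M$ is \emph{concentrated at $0$ modulo $h^1$} if, for every $\eta\in(0,1)$, we can write $V=V_1+V_2$ with $V_1\in M$ supported in $[-\eta,\eta]$ and $V_2\in h^1$.

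\begin{lemma}\label{conc}
If $\lambda\in M$ and $s\wh\lambda\in\cE$, then $V=\exp(2\ii\lambda)-\delta_0$ is concentrated at $0$ modulo $h^1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{expo}(a), $K*\lambda$ coincides on $\R\setminus\{0\}$ with a measure $\nu$ such that $\int(1\wedge x^2)|\nu|(\di x)<\infty$. Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $\chi_\eps(x)=\chi(x/\eps)$. For $0<\eps\le1$, the identity
\[
K*(\lambda-\chi_\eps\lambda)=(1-\chi_\eps)\nu+\bigl(\chi_\eps\cdot(K*\lambda)-K*(\chi_\eps\lambda)\bigr)
\]
and \eqref{comm} give $\|K*(\lambda-\chi_\eps\lambda)\|\le C\eps^{-2}$.

Fix $\eta$ and let $\lambda_n=\chi_{\eta/n}\lambda$. Then $\lambda_n^{*n}$ is supported in $[-\eta,\eta]$. Moreover, $\lambda^{*n}-\lambda_n^{*n}$ is the convolution of $\lambda-\lambda_n$ with a measure of norm at most $n\|\lambda\|^{n-1}$. Hence
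\[
\|K*(\lambda^{*n}-\lambda_n^{*n})\|\le C\eta^{-2}n^3\|\lambda\|^{n-1}.
\]
These bounds are summable against $2^n/n!$. So we may take
\[
V_1=\sum_{n\ge1}\frac{(2\ii)^n}{n!}\lambda_n^{*n},\qquad V_2=\sum_{n\ge1}\frac{(2\ii)^n}{n!}(\lambda^{*n}-\lambda_n^{*n}).\qedhere
\]
\end{proof}

The following lemma passes from a local property to a global one.

\begin{lemma}\label{glob}
Let $\sigma\in M$ have an atom at $0$, and let $V$ be concentrated at $0$ modulo $h^1$. If $K*\sigma*V$ is a measure near $0$, then $V\in h^1$.
\end{lemma}

\begin{proof}
Write $\sigma=c\delta_0+\sigma_1+\sigma_2$, where $\sigma_1$ and $\sigma_2$ are the restrictions of $\sigma$ to $\{0<|x|<6\eta\}$ and $\{|x|\ge6\eta\}$. Choose $\eta$ so small that $\|\sigma_1\|<|c|$ and $K*\sigma*V$ is a finite measure on $(-4\eta,4\eta)$. Let $V=V_1+V_2$ be a decomposition for this $\eta$, and put $W=K*V_1$. Since $K*V_2\in M$, also $\sigma*W$ is a finite measure on $(-4\eta,4\eta)$.

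For $0<t<\eta$ let $k_t$ be a smooth probability density supported in $[-t,t]$. Put $W_t=W*k_t$ and $J=[-3\eta,3\eta]$. Then $W_t\in L^1$, because $K*k_t$ is a Schwartz function. Since $V_1*k_t$ is supported in $[-2\eta,2\eta]$,
\[
\int_{\R\setminus J}|W_t|\le\|V_1\|\int_{|x|>\eta}|K|=:C_1.
\]
Also $\int_J|\sigma*W_t|\le C_2$, with $C_2$ independent of $t$. The values of $\sigma_2*W_t$ on $J$ depend only on $W_t$ outside the interior of $J$. From $cW_t=\sigma*W_t-\sigma_1*W_t-\sigma_2*W_t$ we thus obtain
\[
|c|\int_J|W_t|\le C_2+\|\sigma_1\|\Bigl(\int_J|W_t|+C_1\Bigr)+\|\sigma_2\|C_1.
\]
As $\|\sigma_1\|<|c|$, the family $(W_t)$ is bounded in $L^1$. Its limit $W$ as $t\downarrow0$ is therefore a finite measure. Hence $V_1\in h^1$, and so $V\in h^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\sigma=\alpha+\ii\beta$ with real measures $\alpha,\beta$, and let $\overline\sigma=\alpha-\ii\beta$. Since $F$ is Hermitian, it equals the transform of $\overline\sigma$ near $-\infty$. So $F-\wh\alpha-\ii s\wh\beta$ has compact support, and (F3) gives
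\begin{equation}\label{T}
T=\alpha+K*\beta+g\qquad\text{with }g\in L^1.
\end{equation}
Thus $T\in M$ if and only if $\beta\in h^1$, and in that case $T-\sigma\in L^1$ by (F1). Now (F2) shows that (ii) and (iii) are equivalent. By (F4), (ii) and (iv) are equivalent, and (iv) clearly implies (i).

Suppose that (i) holds, say $F=e^\psi$ with $\psi\in\cE$. Then $F$ has no zeros, and $\sigma$ is invertible modulo $L^1$ by Lemma~\ref{modL1}. To obtain (iii), it remains to show that $T\in M$. After a translation we may assume that $y_0=0$.

We first arrange that $\sigma$ is invertible. By the Riemann--Lebesgue lemma, $\wh\sigma$ has no zeros on $\{|z|\ge R\}$ for some $R$. Let $\ell$ be a continuous logarithm of $\wh\sigma$ on this set. Let $\vartheta$ be smooth, equal to $0$ for $|z|\le R+1$ and to $1$ for $|z|\ge R+2$. By (F3), $e^{\vartheta\ell}-\wh\sigma$ is a compactly supported element of $A$. We replace $\sigma$ by the measure with transform $e^{\vartheta\ell}$. This preserves (A1) and (A2), and the new $\sigma$ is invertible by (F2).

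By (F4), $\sigma=\delta_\gamma*\rho^{*m}*\exp(\lambda'+\ii\lambda'')$ with real $\lambda',\lambda''\in M$. As $\rho$ is real, the same formula holds for $\overline\sigma$ with $-\lambda''$ in place of $\lambda''$. Hence, for large $|z|$,
\[
e^{\psi(z)}=\exp\bigl(\psi_1(z)+\ii s(z)\wh{\lambda''}(z)\bigr),
\]
where $\psi_1\in\cE$ is a logarithm of the transform of $\delta_\gamma*\rho^{*m}*\exp(\lambda')$. The function $\psi-\psi_1-\ii s\wh{\lambda''}\in\Aloc$ is therefore constant near $+\infty$ and constant near $-\infty$. It differs from a linear combination of $1$ and $s$ by an element of $A$, so it belongs to $\cE$. We conclude that $s\wh{\lambda''}\in\cE$.

By Lemma~\ref{conc}, $V=\exp(2\ii\lambda'')-\delta_0$ is concentrated at $0$ modulo $h^1$. Furthermore,
\[
\overline\sigma*V=\sigma-\overline\sigma=2\ii\beta.
\]
By (A2) and \eqref{T}, $K*\overline\sigma*V=2\ii K*\beta$ is a measure near $0$. Lemma~\ref{glob}, applied to $\overline\sigma$, gives $V\in h^1$. Since $h^1$ is an ideal, $\beta\in h^1$, and so $T\in M$. This proves the equivalence of (i)--(iv).

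Next, let $M_\omega$ be the Banach algebra of measures with $\|\zeta\|_\omega=\int\omega\,\di|\zeta|<\infty$. It contains $\delta_{\pm\gamma}$, $\rho$ and $\rho^{-1}$. So with $\lambda$ as in (iv), we have $T\in M_\omega$ if and only if $\exp(\lambda)\in M_\omega$. The latter follows from $\lambda\in M_\omega$. Conversely, let $\exp(\lambda)\in M_\omega$. Choose a compactly supported $\lambda_0$ with $\|\lambda-\lambda_0\|<\log2$. Then $\xi=\exp(\lambda-\lambda_0)-\delta_0$ lies in $M_\omega$, and $\|\xi\|<1$. For compactly supported $\zeta$, the GRS condition gives $\|\zeta^{*n}\|_\omega\le e^{o(n)}\|\zeta\|^n$. Hence every character $\varphi$ of $M_\omega$ satisfies $|\varphi(\zeta)|\le\|\zeta\|$ for such $\zeta$, and by density for all $\zeta\in M_\omega$. So $\xi$ has spectral radius less than $1$ in $M_\omega$. The series $\lambda-\lambda_0=\sum_{n\ge1}(-1)^{n+1}\xi^{*n}/n$ thus converges in $M_\omega$, and $\lambda\in M_\omega$.

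Finally, let $\sigma-\sigma_{\mathrm d}\in L^1$. Taking discrete parts shows that $\sigma$ is invertible modulo $L^1$ if and only if $\sigma_{\mathrm d}$ is invertible. By Wiener's lemma for almost periodic functions (see \cite[Thm.~2.1]{BK}), this means $\inf|\wh{\sigma_{\mathrm d}}|>0$. Almost periodicity and the Riemann--Lebesgue lemma give $\inf|\wh{\sigma_{\mathrm d}}|=\liminf_{|z|\to\infty}|F(z)|$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{tame} and Corollary \ref{semi}}

Let $\cV$ be the class of $C^2$ functions $a$, defined for large $z$, with
\[
\int^\infty\bigl(|a'(z)|+z|a''(z)|\bigr)\di z<\infty.
\]
Equivalently, the first two derivatives of $v\mapsto a(e^v)$ are integrable near $\infty$. For $a\in\cV$, the limit $a(\infty)$ exists and $za'(z)\to0$. It follows that $\cV$ is an algebra, and that $1/a\in\cV$ if $a(\infty)\ne0$. The following lemma is classical (see \cite{Liflyand}); we include the short proof.

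\begin{lemma}\label{dini}
Let $a\in\cV$ be extended to a $C^2$ function on $[0,\infty)$ that vanishes near $0$. Then $a(|z|)-a(\infty)\in A$. The generalized function $t$ with $\wh t(z)=\sgn(z)a(|z|)$ is integrable outside every neighbourhood of $0$, and $t\in M$ if and only if $\int^\infty|a(z)|\,\di z/z<\infty$.
\end{lemma}

\begin{proof}
We have $a(|z|)-a(\infty)=\int_0^\infty ua''(u)(1-|z|/u)_+\,\di u$. Since $(1-|z|/u)_+$ is the transform of a probability density, the first claim follows.

The derivative $a'(|z|)$ of $\wh t$ lies in $L^1\cap L^2$. So $\ii\pi xt(x)=\int_0^\infty a'(z)\cos(zx)\,\di z$ is in $L^2$, which gives the second claim. Inserting $a'(z)=-\int_z^\infty a''(u)\,\di u$, we get for $x>0$
\[
\ii\pi xt(x)-a(1/x)=-\int_0^\infty ua''(u)k(ux)\,\di u,\qquad k(v)=\frac{\sin v-\min(v,1)}{v}.
\]
As $\int_0^\infty|k(v)|\,\di v/v<\infty$, the function $t(x)-a(1/x)/(\ii\pi x)$ is integrable on $(0,\infty)$. Since $t$ is odd, it is integrable on $\R\setminus\{0\}$ if and only if $\int^\infty|a(z)|\,\di z/z<\infty$. This integrability is necessary for $t\in M$. It is also sufficient, because a generalized function supported at $0$ with bounded transform is a multiple of $\delta_0$.
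\end{proof}

\begin{proposition}\label{symb}
Let $\mu$ be a distribution, $w$ a reference function, $S\subset\R$ finite and $y_0\in S$. Suppose that
\[
\frac{\wh\mu(z)}{w(z)}=\sum_{y\in S}a_y(z)e^{\ii yz}+r(z)\qquad\text{for large }z,
\]
where $a_y\in\cV$, $a_{y_0}=1$, and $r\in A$ is Hermitian. Then \textup{(A1)} and \textup{(A2)} hold for $F=\wh\mu/w$. The distribution $\mu$ is quasi-infinitely divisible if and only if $\wh\mu$ has no zeros, $\inf_z|\sum_ya_y(\infty)e^{\ii yz}|>0$, and $\int^\infty|\im a_y(z)|\,\di z/z<\infty$ for all $y\in S$.
\end{proposition}

\begin{proof}
Extend $a_y$, $y\ne y_0$, as in Lemma~\ref{dini}. By that lemma, (A1) holds with a measure $\sigma\in\sum_ya_y(\infty)\delta_y+L^1$. By Hermitian symmetry, for large $|z|$,
\[
F(z)=e^{\ii y_0z}+\sum_{y\ne y_0}\bigl(\re a_y(|z|)+\ii\sgn(z)\im a_y(|z|)\bigr)e^{\ii yz}+r(z).
\]
By (F3), $T$ is thus a finite measure plus $\ii\sum_{y\ne y_0}\delta_y*t_y$, where $\wh{t_y}(z)=\sgn(z)\im a_y(|z|)$. Each $\delta_y*t_y$ is integrable away from $y$. Hence (A2) holds, and $T\in M$ if and only if every $t_y$ lies in $M$. By \eqref{T} and Lemma~\ref{dini}, $\im\sigma\in h^1$ is therefore equivalent to the convergence of the stated integrals. Now apply Theorems~\ref{main} and~\ref{qid}.
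\end{proof}

We recall some facts on Hardy fields \cite{Rosenlicht}. Every element has constant sign near $0$. Hence it is monotone near $0$ and has a limit in $[-\infty,\infty]$. Any Hardy field can be enlarged to a Hardy field $\cH$ that contains $\R$, the germ $x$, and the primitives of its elements. We fix such an $\cH$. The \emph{index} of $g\in\cH\setminus\{0\}$ is $\lim_{x\downarrow0}xg'(x)/g(x)$. If $g\in\cH$ is bounded, then $z\mapsto g(1/z)$ belongs to $\cV$, because the first two derivatives of $v\mapsto g(e^{-v})$ are eventually of constant sign.

We call a function \emph{regular} if for large $z$ it equals $\Lambda(1/z)u(z)$, where $\Lambda\in\cH\setminus\{0\}$ has finite index, $u\in\cV$ and $u(\infty)\neq0$. For such $\Lambda$, the function $1/\Lambda(1/z)$ and its first two derivatives grow at most polynomially. Adding a function that decreases rapidly together with its first two derivatives therefore preserves regularity. The next lemma refines the Abelian theorems for regularly varying functions in \cite[\S4.3]{BGT}.

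\begin{lemma}\label{sine}
Let $g\in C^\infty(0,\infty)$ vanish for large $x$. Suppose that its germ lies in $\cH$ and that $g(x)=O(x^{\delta-2})$ at $0$ for some $\delta>0$. Then $S_g(z)=\int_0^\infty g(x)\sin(zx)\,\di x$ is either regular or $O(z^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
If the germ is zero, the second alternative holds. Otherwise its index $\kappa$ lies in $(-2,\infty]$. Suppose that $\kappa>0$. Then $g=O(x^\delta)$ for some $\delta\in(0,1)$, and monotonicity of the derivatives gives $g'=O(x^{\delta-1})$ and $g''=O(x^{\delta-2})$. Thus $g''$ satisfies the assumptions, and $S_g=-z^{-2}S_{g''}$. If this step can be repeated indefinitely, then $S_g$ decreases rapidly, since $S_{g^{(2j)}}(z)=O(z)$ for every $j$. So it suffices to prove regularity when $-2<\kappa\le0$ and $g>0$ near $0$.

Choose $\eps>0$ with $\kappa-\eps>-2$ and $\kappa+\eps<1$. Let $\eta:(0,\infty)\to[\kappa-\eps,\kappa+\eps]$ be smooth, equal to $xg'/g$ near $0$ and to $\kappa-\eps$ for large $x$. Let $G>0$ solve $xG'=\eta G$ with $G=g$ near $0$. The difference $G-g$ vanishes near $0$ and is a multiple of a negative power for large $x$. Integration by parts shows that the improper integral $S_{G-g}$ decreases rapidly together with its derivatives. It remains to show that $u(z)=zS_G(z)/G(1/z)$ lies in $\cV$ and that $u(\infty)\ne0$.

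Let $k$ be smooth, with $k=0$ on $[0,1]$ and $k(t)=-\sin t$ for $t\ge2$. Then $k_0(t)=\sin t-k''(t)$ vanishes for $t\ge2$. Put $p=x^2G''/G=\eta^2-\eta+x\eta'$. Two integrations by parts give
\begin{equation}\label{u}
u(z)=\int_0^\infty q_t(z)\bigl(k_0(t)+p(t/z)t^{-2}k(t)\bigr)\di t,\qquad q_t(z):=\frac{G(t/z)}{G(1/z)}.
\end{equation}
For a $C^2$ function $a$ on $(0,\infty)$, let $b(v)=a(e^v)$ and
\[
\|a\|_\cV=\sup|b|+\int_\R(|b'|+|b''|)\,\di v.
\]
This norm is dilation invariant and submultiplicative up to a constant. It is finite for $\eta(1/z)$ and $p(1/z)$, since $\eta$ and $p$ have bounded germs in $\cH$ and are constant for large $x$. So the bracket in \eqref{u}, as a function of $z$, has norm at most $C\min(t,t^{-2})$.

The derivative of $\log q_t(e^v)$ with respect to $v$ is $d(v)=\eta(e^{-v})-\eta(te^{-v})$. It satisfies $\int|d|\le C|\log t|$ and $\sup|d|+\int|d'|\le C$. Therefore
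\[
\|q_t\|_\cV\le C(1+|\log t|)\max(t^{\kappa-\eps},t^{\kappa+\eps}).
\]
By the choice of $\eps$, the norm of the integrand in \eqref{u} is integrable in $t$. Hence $u\in\cV$. By dominated convergence,
\[
u(\infty)=\int_0^\infty\bigl(t^\kappa k_0(t)+\kappa(\kappa-1)t^{\kappa-2}k(t)\bigr)\di t.
\]
For $\kappa=0$ this equals $\int_0^\infty k_0=1$. For $\kappa<0$ it equals
\[
\int_0^\infty t^\kappa\sin t\,\di t=-\kappa\int_0^\infty t^{\kappa-1}(1-\cos t)\,\di t>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
We have $\wh\mu(z)=\sum_{y\in S}w_y(z)e^{\ii yz}+\wh{f_0}(z)$, where $f_0$ is real and smooth and all its derivatives are integrable. Choose $\cH$ so that it contains the germs of $f(y\pm x)$. For $y\in S$ and $x>0$ put
\[
g(x)=\chi(x)\bigl(f(y+x)-f(y-x)\bigr),\qquad E(x)=\chi(x)\,\mu([y-x,y+x]).
\]
Both germs lie in $\cH$. The function $E$ is bounded, and $g=O(1/x)$ because $g$ is integrable and monotone near $0$. We have $\im w_y=S_g$, and integration by parts shows that $\re w_y(z)-zS_E(z)$ is a Schwartz function. By Lemma~\ref{sine}, each of $\re w_y$ and $\im w_y$ is regular or decreases rapidly. In the second case it is a Schwartz function, being the transform of a compactly supported measure.

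At least one of these finitely many functions is regular, since otherwise $\mu$ would have a $C^\infty$ density. Quotients in $\cH$ have limits, so among the germs belonging to the regular ones there is one, say $\Lambda$, of largest order at $0$. Then $w_y(z)/\Lambda(1/z)\in\cV$ for all $y\in S$, and at least one of these quotients has a non-zero limit. The points with a non-zero limit are exactly the admissible choices of $y_0$. For such $y_0$ we have $a_y:=w_y/w_{y_0}\in\cV$.

Since $w_{y_0}'(z)/w_{y_0}(z)=O(1/z)$, there is a smooth Hermitian $\ell$ with $\ell'(z)=O(1/|z|)$ and $e^{\ell(z)}=w_{y_0}(z)$ for large $z$. By Lemma~\ref{expo}(b), $w=e^\ell$ is a reference function. Both $1/w$ and its derivative grow at most polynomially, so $(1+z^2)^{-N}/w\in A$ for large $N$ by (F3). As $(1+z^2)^N\wh{f_0}\in A$, the Hermitian function $r=\wh{f_0}/w$ lies in $A$. Proposition~\ref{symb} now gives the criterion. The statement on the triplet follows from Theorem~\ref{qid} and Lemma~\ref{expo}(b).
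\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
The density $f$ is analytic off a finite set. It has convergent Puiseux expansions on both sides of each point and at $\pm\infty$, so $\mu$ is tame. Suppose first that $\mu$ has no $C^\infty$ density. By \cite[\S2.8]{Erdelyi}, each $w_y$ either decreases rapidly or equals $p_yz^{-\kappa_y}(1+O(z^{-\eps}))$ with $p_y\ne0$. This gives the stated expansion with $b=0$ and $\kappa=\min\kappa_y$, where $P$ collects the terms with $\kappa_y=\kappa$. Condition (b) of Theorem~\ref{tame} means $\inf|P|>0$. Condition (c) means that the quotients of the coefficients of $P$ are real.

Now let $f\in C^\infty(\R)$. Then $f$ is real analytic and algebraic \cite[\S8.1]{BCR}. So it continues analytically along every path that avoids a certain finite subset of $\C$, with Puiseux expansions at the points of this set and at $\infty$. Since $f$ is integrable, the expansions at $\infty$ give $f(\zeta)=O(|\zeta|^{-1-\eps})$ as $|\zeta|\to\infty$ for the continuations used below. Let $b>0$ be maximal such that $f$ continues holomorphically to $\{0\le\im\zeta<b\}$. If $b$ were infinite, Cauchy's theorem would give $\int f=0$. Hence $b<\infty$, and the singular points of this continuation on $\{\im\zeta=b\}$ form a finite non-empty set $S+\ii b$.

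For small $\delta>0$, the function $f$ continues to the strip $\{0\le\im\zeta\le b+\delta\}$ slit along the segments $y+\ii[b,b+\delta]$, $y\in S$. Moving the path of integration upwards, we obtain for $z>0$
\[
e^{bz}\wh\mu(z)=\sum_{y\in S}v_y(z)e^{\ii yz}+e^{-\delta z}\wh g(z),\qquad v_y(z)=\int_Lf(y+\ii b+\zeta)e^{\ii z\zeta}\,\di\zeta.
\]
Here $g(x)=f(x+\ii b+\ii\delta)$ is integrable, and $L$ is a loop around the slit $\ii[0,\delta]$.

By Watson's lemma for loop integrals \cite[Ch.~4, \S5]{Olver}, $v_y$ has an asymptotic expansion in powers of $z$. A Puiseux term $\zeta^q$ contributes a non-zero multiple of $z^{-q-1}/\Gamma(-q)$. The expansion may be differentiated termwise, because the derivatives of $v_y$ are integrals of the same kind. Since $y+\ii b$ is singular, some $q\notin\{0,1,2,\dots\}$ occurs. Thus $v_y(z)=p_yz^{-\kappa_y}(1+O(z^{-\eps}))$ with $p_y\ne0$, which gives the stated expansion of $\wh\mu$.

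Choose $y_0$ with $\kappa_{y_0}$ minimal. Then $a_y:=v_y/v_{y_0}\in\cV$, and $a_y(z)=a_y(\infty)+O(z^{-\eps})$ after decreasing $\eps$. As in the previous proof, $v_{y_0}=e^\ell$ for large $z$, with a Hermitian $\ell\in\cE$. So $w(z)=e^{-b|z|+\ell(z)}$ is a reference function, $e^{-b|z|}$ being a Cauchy characteristic function. Let $\vartheta$ be a smooth cut-off to large positive $z$. By (F3),
\[
r_1(z)=\vartheta(z)e^{-\delta z}\,\wh g(z)/v_{y_0}(z)
\]
belongs to $A$. Proposition~\ref{symb}, applied with $r(z)=r_1(z)+\overline{r_1(-z)}$, gives the criterion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} I.~A. Alexeev and A.~A. Khartov, Spectral representations of characteristic functions of discrete probability laws, \emph{Bernoulli} 29 (2023), 1392--1409.
\bibitem{Berger} D. Berger, On quasi-infinitely divisible distributions with a point mass, \emph{Math. Nachr.} 292 (2019), 1674--1684.
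\bibitem{BK} D. Berger and M. Kutlu, Quasi-infinite divisibility of a class of distributions with discrete part, arXiv:2204.09651.
\bibitem{BL} D. Berger and A. Lindner, Invertible complex measures on Euclidean spaces, arXiv:2506.09012.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Erdelyi} A. Erd\'elyi, \emph{Asymptotic Expansions}, Dover, 1956.
\bibitem{Goldberg} D. Goldberg, A local version of real Hardy spaces, \emph{Duke Math. J.} 46 (1979), 27--42.
\bibitem{Kh22} A.~A. Khartov, A criterion of quasi-infinite divisibility for discrete laws, \emph{Statist. Probab. Lett.} 185 (2022), 109436.
\bibitem{Kh23} A.~A. Khartov, Some criteria of rational-infinite divisibility for probability laws, arXiv:2305.14524.
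\bibitem{Kh25a} A.~A. Khartov, The class $\boldsymbol Q$ and mixture distributions with dominated continuous singular parts, arXiv:2505.01148.
\bibitem{Kh25b} A.~A. Khartov, On necessary conditions of rational-infinite divisibility for distributions with non-zero discrete parts, arXiv:2509.07244.
\bibitem{Liflyand} E. Liflyand, \emph{Functions of Bounded Variation and Their Fourier Transforms}, Birkh\"auser, 2019.
\bibitem{LPS} A. Lindner, L. Pan and K. Sato, On quasi-infinitely divisible distributions, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8483--8520.
\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Rosenlicht} M. Rosenlicht, Hardy fields, \emph{J. Math. Anal. Appl.} 93 (1983), 297--311.
\bibitem{Rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, revised edition, Cambridge University Press, 2013.
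\bibitem{Taylor} J.~L. Taylor, The cohomology of the spectrum of a measure algebra, \emph{Acta Math.} 126 (1971), 195--225.
\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd edition, Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
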